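\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Dir}{Dir}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{scholium}[theorem]{Scholium}

\title[Solomon's first conjecture in effective form]{A short proof of Solomon's first conjecture in effective form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lynch's finite formula for the ratio of a partial Solomon zeta function to the zeta function of a maximal overorder. We count the sublattices that generate a given lattice over the maximal order and take the M\"obius transform of this count. The formula reduces to a statement about the support of the transform, which can be checked in one simple module at a time. Neither Smith normal form nor Hey's formula is needed. The proof covers the Bushnell--Reiner refinement and the independence of the maximal overorder.
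\end{abstract}

\maketitle

\section{Introduction}

Solomon attached to each lattice over an arithmetic order a Dirichlet series counting its sublattices by index \cite{Sol77}. Over a maximal order, this series is a product that goes back to Hey \cite{Hey29}. Solomon's first conjecture \cite{Sol79} predicts that, locally, an arbitrary order changes this product only by a polynomial factor. Bushnell and Reiner established the conjecture by $p$-adic integration \cite{BR80}, and Lynch recently found a finite formula for the factor \cite{Lyn26}. Our aim is to give a simpler proof of Lynch's theorem.

Throughout, $K$ is a nonarchimedean local field with valuation ring $R$ and residue field $\mathbb{F}_q$, and $A$ is a semisimple $K$-algebra of finite dimension. All modules are left modules. We fix an $R$-order $\Lambda$ in $A$, a finitely generated $A$-module $V$, and two full $\Lambda$-lattices $L,M\subseteq V$. We also fix a maximal $R$-order $\Lambda'\supseteq\Lambda$ in $A$ and put
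$$L'=\Lambda'L,\qquad I=\{a\in A:\Lambda'a\Lambda'\subseteq\Lambda\}.$$
The notation $X\le_\Lambda L$ means that $X$ is a $\Lambda$-submodule of finite index in $L$. The \textit{Solomon zeta function} and its \textit{partial} version are
$$\zeta_\Lambda(L;s)=\sum_{X\le_\Lambda L}|L/X|^{-s},\qquad
\zeta_\Lambda(L,M;s)=\sum_{\substack{X\le_\Lambda L\\ X\simeq M}}|L/X|^{-s}.$$

\begin{theorem}[{Lynch \cite[Thm.~1.1]{Lyn26}}]\label{thm_intro}
For a finite $\Lambda'$-module $W$, put
$Q_{\Lambda'}(W;s)=\sum_{T\le_{\Lambda'}W}\mu(T,W)|W/T|^{-s}$,
where $\mu$ is the M\"obius function of its submodule poset. Then
$$\frac{\zeta_\Lambda(L,M;s)}{\zeta_{\Lambda'}(L';s)}
=\sum_{\substack{X\le_\Lambda L,\ X\simeq M\\ IL'\subseteq\Lambda'X}}|L/X|^{-s}\,Q_{\Lambda'}(\Lambda'X/IL';s).$$
The sum has finitely many terms, so this ratio is in $\mathbb{Z}[q^{-s}]$.
\end{theorem}

Lynch proves a stronger version \cite[Thm.~4.4]{Lyn26} for the zeta functions of \cite{BR87}, which record composition factors instead of indices. It includes the assertion that the denominator does not depend on $\Lambda'$. This is the version proved here (Theorem \ref{thm_main}).

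The proof in \cite{Lyn26} sorts the lattices $X$ by $Y=\Lambda'X$, sorts the lattices $Y$ by $Y+IL'$, and accordingly splits each index into three factors. A polynomial attached to $Y$ is shown to depend only on $Y+IL'$, by a Morita reduction to division algebras followed by Smith normal form for $Y\subseteq L'$. The sum over each fibre of $Y\mapsto Y+IL'$ is then evaluated by M\"obius inversion. Independence of $\Lambda'$ is deduced from a refined Hey formula and a comparison of simple modules. For the total zeta function over a commutative order, Huang and Jiang had earlier given an effective method built on a similar invariance, their padding lemma \cite[\S 5]{HJ23}. Huang also used M\"obius inversion over the normalisation to compute examples \cite[\S 3]{Hua25}.

We apply M\"obius inversion at the outset, and in the upward direction. Write the number of $X$ that generate $Y$ in the form $\sum_{U\supseteq Y}m(U)$. The zeta function of $\Lambda'$ then factors out at once, and the integers $m(U)$ are the coefficients of what remains. The theorem thus comes down to one assertion:
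$$m(U)\ne0\quad\Longrightarrow\quad IL'\subseteq U.$$
A containment can be tested one summand at a time, so we only have to look inside a simple $A$-submodule of $V$. There any two lattices are nested, and no normal form is required. The three-part index identity, the auxiliary polynomials attached to $Y$ and the fibre sums do not arise. For independence of $\Lambda'$, we match the two series term by term without evaluating either.

Several ideas are borrowed. M\"obius functions were brought into the subject by Solomon \cite{Sol77}. Lemma \ref{lem_rank_one} is a rank-one form of the invariance in \cite[\S 5]{HJ23} and \cite[Prop.~4.2]{Lyn26}; like the latter, it uses an isomorphism congruent to the identity modulo $L$. Deducing the vanishing of a M\"obius sum from invariance under a join is the idea of Weisner's theorem \cite{Wei35}. Comparing overorders by conjugacy and an index computation follows \cite[\S 3]{Lyn26}, which in turn credits \cite[Cor.~3.16]{BR87}. None of these results is assumed: the proof uses only M\"obius inversion and four textbook facts about maximal orders.

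Section \ref{sec_prelim} fixes notation and lists those facts. Section \ref{sec_independence} treats the denominator, and Section \ref{sec_main} proves the formula. As in the commutative setting of \cite{HJ23}, any full $\Lambda'$-lattice inside $L$ may take the place of $IL'$. Section \ref{sec_application} uses this freedom to shorten Lynch's computation for $\mathbb{Z}_p[\mathbb{Z}/p\mathbb{Z}]$.

\section{Dirichlet rings and maximal orders}\label{sec_prelim}

\subsection{Dirichlet rings and zeta functions}

We follow the notation of \cite[\S 2]{Lyn26}. Let $\mathcal{M}(\Lambda)$ be the free commutative monoid on the finitely many isomorphism classes of simple $\Lambda$-modules. For a finite $\Lambda$-module $T$, let $[T]\in\mathcal{M}(\Lambda)$ be the product of its composition factors. This is multiplicative in short exact sequences. The \textit{Dirichlet ring} $\Dir(\Lambda)$ is the ring of power series over $\mathbb{Z}$ in the classes of simple modules. It is an integral domain containing the polynomial ring $\mathbb{Z}[\mathcal{M}(\Lambda)]$. A lattice has finitely many submodules of each finite index, so the \textit{Bushnell--Reiner zeta functions}
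$$Z_\Lambda(L)=\sum_{X\le_\Lambda L}[L/X],\qquad
Z_\Lambda(L,M)=\sum_{\substack{X\le_\Lambda L\\ X\simeq M}}[L/X]$$
belong to $\Dir(\Lambda)$. The substitution $[T]\mapsto|T|^{-s}$ turns them into Solomon's series.

Classes over $\Lambda'$ are written $[T]_{\Lambda'}$, and unadorned brackets always mean classes over $\Lambda$. The inclusion $\iota:\Lambda\hookrightarrow\Lambda'$ induces a continuous ring homomorphism $\iota^*:\Dir(\Lambda')\to\Dir(\Lambda)$ with $\iota^*[T]_{\Lambda'}=[T]$. For a finite $\Lambda'$-module $W$, put
$$Q_{\Lambda'}(W)=\sum_{T\le_{\Lambda'}W}\mu(T,W)[W/T]_{\Lambda'}\in\mathbb{Z}[\mathcal{M}(\Lambda')].$$
A value of a M\"obius function depends only on the interval between its arguments. We therefore use the same letter $\mu$ for all posets of $\Lambda'$-submodules.

\subsection{Lattices over maximal orders}

The following facts hold for every maximal $R$-order $\Lambda'$ in $A$ \cite[\S\S 13, 17, 18, 21]{Rei03}.
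\begin{itemize}
\item[(M1)] Every $\Lambda'$-lattice is projective.
\item[(M2)] Any two full $\Lambda'$-lattices in the same $A$-module are isomorphic.
\item[(M3)] The full $\Lambda'$-lattices in a simple $A$-module form a chain under inclusion.
\item[(M4)] Every maximal $R$-order in $A$ equals $x\Lambda'x^{-1}$ for some $x\in A^\times$.
\end{itemize}
They need no separability hypothesis. Indeed, $\Lambda'$ contains the valuation ring of the centre of each simple factor of $A$, so it is a product of maximal orders in central simple algebras over local fields. Each of these is conjugate to some $\M_r(\Delta)\subseteq\M_r(D)$, where $\Delta$ is the valuation ring of a division algebra $D$. If $\pi$ is a uniformiser of $\Delta$, then the lattices in (M3) are the $(\Delta\pi^k)^{\oplus r}$ with $k\in\mathbb{Z}$.

If $Y$ is a $\Lambda'$-lattice and $S$ is an $A$-submodule of $KY$, then $Y/(Y\cap S)$ is a lattice. By (M1), $Y\cap S$ is a direct summand of $Y$. Say that a $\Lambda'$-lattice $C$ has \textit{rank one} if the $A$-module $KC$ is simple. By induction, every $\Lambda'$-lattice is a direct sum of lattices of rank one.

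\section{Independence of the maximal overorder}\label{sec_independence}

\begin{proposition}\label{prop_independence}
The series $H=\iota^*Z_{\Lambda'}(L')$ is a unit of $\Dir(\Lambda)$ and does not depend on $\Lambda'$. Every full $\Lambda'$-lattice $U$ in $V$ satisfies
\begin{equation}\label{eq_H}
\sum_{Y\le_{\Lambda'}U}[U/Y]=H.
\end{equation}
\end{proposition}
\begin{proof}
The constant term of $H$ is $1$, so $H$ is a unit, and \eqref{eq_H} follows from (M2).

Let $\Lambda''\supseteq\Lambda$ be another maximal order. By (M4), $\Lambda''=x\Lambda'x^{-1}$, and after scaling $x$ by an element of $K^\times$ we may assume $x\in\Lambda'$. Then $Y\mapsto xY$ is a bijection from the finite-index $\Lambda'$-submodules of $L'$ to the finite-index $\Lambda''$-submodules of $xL'$. By (M2) there is a $\Lambda'$-isomorphism $L'\to Y$. It carries $xL'$ onto $xY$, so $[L'/xL']=[Y/xY]$. Cancelling this class from
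$$[L'/Y][Y/xY]=[L'/xY]=[L'/xL'][xL'/xY]$$
gives $[L'/Y]=[xL'/xY]$. Summing over $Y$, and applying \eqref{eq_H} for the order $\Lambda''$ to the lattice $xL'$, shows that $\Lambda'$ and $\Lambda''$ give the same series.
\end{proof}

\section{The effective form of Solomon's first conjecture}\label{sec_main}

Let $\mathcal{X}$ be the set of $X\le_\Lambda L$ with $X\simeq M$, and let $\mathcal{P}$ be the poset of finite-index $\Lambda'$-submodules of $L'$. In this section, $U$ and $Y$ range over $\mathcal{P}$.

For $X\in\mathcal{X}$, an isomorphism $M\to X$ extends to an $A$-automorphism of $V$, so $\Lambda'X/X\simeq\Lambda'M/M$. Computing $[L'/X]$ through $L$ and through $\Lambda'X$ gives
\begin{equation}\label{eq_index}
[L/X]=\varepsilon\,[L'/\Lambda'X],\qquad\text{where }\varepsilon=[\Lambda'M/M]\,[L'/L]^{-1}
\end{equation}
is a fixed element of the fraction field of $\Dir(\Lambda)$. In particular, $\Lambda'X$ determines the index of $X$ in $L$, so we may define integers
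$$n(Y)=\#\{X\in\mathcal{X}:\Lambda'X=Y\},\qquad m(U)=\sum_{Y\supseteq U}\mu(U,Y)\,n(Y).$$
Each member of $\mathcal{P}$ lies in only finitely many others, and M\"obius inversion \cite[Prop.~3.7.2]{Sta12} reads
\begin{equation}\label{eq_inversion}
n(Y)=\sum_{U\supseteq Y}m(U).
\end{equation}

\begin{lemma}\label{lem_rank_one}
If $C\subseteq L$ is a $\Lambda'$-lattice of rank one, then $n(Y)=n(Y+C)$ for every $Y\in\mathcal{P}$.
\end{lemma}
\begin{proof}
We may assume $C\not\subseteq Y$. Then $C_0=Y\cap KC$ is contained in $C$, by (M3). Since $C_0$ is a direct summand of $Y$, we can write
$$Y=P\oplus C_0,\qquad Y+C=P\oplus C.$$
Let $g:Y\to Y+C$ be the identity on $P$ and any $\Lambda'$-isomorphism $C_0\to C$ on $C_0$; one exists by (M2). Then $g(y)-y\in C\subseteq L$, so $g(y)\in L$ if and only if $y\in L$. Hence $X\mapsto g(X)$ is a bijection between the sets counted by $n(Y)$ and $n(Y+C)$.
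\end{proof}

\begin{proposition}\label{prop_support}
If $m(U)\ne0$, then $U$ contains every $\Lambda'$-lattice $C\subseteq L$.
\end{proposition}
\begin{proof}
Since $C$ is a sum of lattices of rank one, we may assume that it has rank one. If the claim fails, choose $Y\in\mathcal{P}$ maximal subject to $m(Y)\ne0$ and $C\not\subseteq Y$. By \eqref{eq_inversion} and maximality,
$$n(Y)-n(Y+C)=\sum_{U\supseteq Y,\ U\not\supseteq C}m(U)=m(Y)\ne0,$$
contradicting Lemma \ref{lem_rank_one}.
\end{proof}

The case $N=IL'$ of the following theorem is \cite[Thm.~4.4]{Lyn26}.

\begin{theorem}\label{thm_main}
The series $\iota^*Z_{\Lambda'}(L')$ is a unit of $\Dir(\Lambda)$ and does not depend on the maximal order $\Lambda'\supseteq\Lambda$. Let $N$ be $IL'$ or, more generally, any full $\Lambda'$-lattice in $V$ that is contained in $L$. Then
$$\frac{Z_\Lambda(L,M)}{\iota^*Z_{\Lambda'}(L')}
=\sum_{\substack{X\le_\Lambda L,\ X\simeq M\\ N\subseteq\Lambda'X}}[L/X]\,\iota^*Q_{\Lambda'}(\Lambda'X/N).$$
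The sum has finitely many terms, so this ratio is in $\mathbb{Z}[\mathcal{M}(\Lambda)]$.
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{prop_independence}. The choice $N=IL'$ is allowed because $I\subseteq\Lambda$ is a two-sided ideal of $\Lambda'$ containing a nonzero element of $R$, and $IL'=IL\subseteq L$. The number of terms in the sum is $\sum_{Y\supseteq N}n(Y)$, which is finite.

Using \eqref{eq_index}, \eqref{eq_inversion} and \eqref{eq_H} in turn, we obtain
\begin{align*}
Z_\Lambda(L,M)=\varepsilon\sum_Y n(Y)[L'/Y]
&=\varepsilon\sum_U m(U)[L'/U]\sum_{Y\subseteq U}[U/Y]\\
&=\varepsilon H\sum_U m(U)[L'/U].
\end{align*}
The interchange is valid because each monomial comes from finitely many pairs $Y\subseteq U$. By Proposition \ref{prop_support}, the last sum may be restricted to $U\supseteq N$. By definition, $m(U)$ is the sum of $\mu(U,\Lambda'X)$ over the $X\in\mathcal{X}$ with $U\subseteq\Lambda'X$. For each such $X$, \eqref{eq_index} gives $\varepsilon[L'/U]=[L/X][\Lambda'X/U]$. Therefore
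$$\frac{Z_\Lambda(L,M)}{H}
=\sum_{\substack{X\in\mathcal{X}\\ N\subseteq\Lambda'X}}[L/X]\sum_{N\subseteq U\subseteq\Lambda'X}\mu(U,\Lambda'X)[\Lambda'X/U],$$
and the inner sum is $\iota^*Q_{\Lambda'}(\Lambda'X/N)$.
\end{proof}

Taking $N=IL'$ and substituting $[T]\mapsto|T|^{-s}$ proves Theorem \ref{thm_intro}. The argument also gives an expression in which $I$ does not appear.

\begin{scholium}
Let $L_0=\{v\in V:\Lambda'v\subseteq L\}$ be the largest $\Lambda'$-lattice in $L$. Then
$$\frac{Z_\Lambda(L,M)}{\iota^*Z_{\Lambda'}(L')}
=\frac{[\Lambda'M/M]}{[L'/L]}\sum_{L_0\subseteq U\subseteq L'}m(U)[L'/U].$$
\end{scholium}

\section{An explicit formula for a cyclic group of prime order}\label{sec_application}

Let $p$ be a prime and $\omega$ a primitive $p$-th root of unity. Take $\Lambda=\mathbb{Z}_p[\mathbb{Z}/p\mathbb{Z}]$ and $\Lambda'=\mathbb{Z}_p\times\mathbb{Z}_p[\omega]$. The radical $J$ of $\Lambda'$ lies in $\Lambda$, and $\Lambda/J$ is the diagonal of $\Lambda'/J=\mathbb{F}_p\times\mathbb{F}_p$. The derivation of the next formula in \cite[\S 5]{Lyn26} works with $IL'$ and produces two further sums, which are removed by a $q$-series identity. With a larger $N$, these sums do not occur. The subspace count at the end of our proof is the dual of the one in \cite[Prop.~5.1]{Lyn26}.

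\begin{corollary}[{Lynch \cite[Thm.~1.2]{Lyn26}}]
For $L=\mathbb{Z}_p^{\oplus a}\oplus\mathbb{Z}_p[\omega]^{\oplus b}\oplus\Lambda^{\oplus c}$,
$$\frac{\zeta_\Lambda(L;s)}{\zeta_{\Lambda'}(L';s)}
=\sum_{j=0}^c\binom{c}{j}_p\,p^{-(c-j)s}P_j\prod_{k=0}^{j-1}(1-p^{k-s})^2,$$
where the binomial coefficients are Gaussian and
$$P_j=\sum_{\ell\ge0}\binom{a+c-j}{\ell}_p\binom{b+c-j}{\ell}_p|\GL_\ell(\mathbb{F}_p)|\,p^{\ell(j-s)}.$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_main} with $N=\mathbb{Z}_p^{\oplus a}\oplus\mathbb{Z}_p[\omega]^{\oplus b}\oplus J^{\oplus c}$, and sum over the isomorphism classes of $M$. Here $L/N$ is the diagonal of $L'/N=\mathbb{F}_p^c\times\mathbb{F}_p^c$. If $X\le_\Lambda L$ and $Y=\Lambda'X$ contains $N$, then $Y/N=B\times B$ for a subspace $B\subseteq\mathbb{F}_p^c$. Fix $B$, and hence $Y$, and put $j=\dim B$. Then $|L/(L\cap Y)|=p^{c-j}$. The $\Lambda'$-submodule poset of $B\times B$ is the product of two copies of the subspace poset of $B$. The M\"obius function of the latter \cite[Ex.~3.10.2]{Sta12} and the $q$-binomial theorem give
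$$Q_{\Lambda'}(Y/N;s)=\Bigl(\sum_{d=0}^j\binom{j}{d}_p(-1)^dp^{d(d-1)/2-ds}\Bigr)^2=\prod_{k=0}^{j-1}(1-p^{k-s})^2.$$

It remains to show that $P_j$ is the sum of $|(L\cap Y)/X|^{-s}$ over the $X\le_\Lambda L$ with $\Lambda'X=Y$. These $X$ contain $JX=JY$. They correspond to the subspaces of $(L\cap Y)/JY$ that project onto both factors of $Y/JY=E_1\times E_2$, where $\dim E_1=a+c$ and $\dim E_2=b+c$. A subspace projects onto both factors exactly when its annihilator is the graph of an isomorphism from a subspace of $E_1^*$ to a subspace of $E_2^*$. Since $\Lambda'(L\cap Y)=Y$ and $|Y/(L\cap Y)|=p^j$, the space $(L\cap Y)/JY$ gives such an isomorphism $\theta$ in dimension $j$. The $X$ of index $p^\ell$ in $L\cap Y$ correspond to the extensions of $\theta$ to isomorphisms in dimension $j+\ell$. There are $\binom{a+c-j}{\ell}_p\binom{b+c-j}{\ell}_p$ choices of domain and range, and then $p^{j\ell}|\GL_\ell(\mathbb{F}_p)|$ choices of extension.
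\end{proof}

\section{Declaration on the use of generative AI}

The proofs and the text of this paper were produced by an AI system.

\end{document}
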